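\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\IC}{{\mathcal{IC}}}
\newcommand{\ab}[1][g]{{\mathcal A}_{#1}}
\newcommand{\oab}{\overline{\mathcal A}_g}
\newcommand{\Sat}[1][g]{{\mathcal A}_{#1}^{\operatorname{Sat}}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\St}{\operatorname{St}}
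\newcommand{\pr}{\operatorname{pr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Intersection cohomology via weights]{The intersection cohomology of the Satake compactification of ${\mathcal A}_g$ for $g\le 4$, via weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grushevsky and Hulek that for $g\le 4$ the intersection cohomology of $\Sat$ is the tautological ring, with the possible exception of degree $10$ in genus $4$. Hard Lefschetz reduces the statement to two degrees in each genus, and there we bound the dimension by discarding all classes of the wrong weight. We use neither the Betti numbers of a toroidal compactification nor any classification or transfer of automorphic representations.
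\end{abstract}
\maketitle

\section{Introduction}

The Satake compactification $\Sat$ of the moduli space $\ab$ of principally polarized abelian varieties is very singular, and its topology is best measured by (middle perversity) intersection cohomology. The latter always contains the tautological ring $R_g$, generated by the Chern classes $\lambda_i$ of the Hodge bundle $\EE$. Grushevsky and Hulek~\cite{GH} showed that in low genus it contains essentially nothing else.

\begin{thm}\label{thm:main}
Let $g\le 4$. The inclusion $R_g^j\subseteq IH^j(\Sat)$ is an equality in every degree $j$, except possibly for $(g,j)=(4,10)$.
\end{thm}

Two approaches to this result are known. The original proof determines all summands in the decomposition theorem for a toroidal resolution of $\Sat$. Its input is the cohomology of the resolution and of its fibers, which Hulek and Tommasi had computed cone by cone in~\cite{HT1,HT2}. The second approach is automorphic and is due to Ta\"ibi, see~\cite[Theorem 17 and the appendix]{HT3} and also~\cite{CPT}. It gives more, namely equality in all degrees for $g\le5$, but it rests on Arthur's endoscopic classification and on non-existence theorems for cusp forms of level one on $\GL(n)$. In their recent computation of $H^*(\ab[4])$ and $H^*(\ab[5])$, Ji and Payne~\cite{JP} avoid Arthur's work by using the transfer theorem of Cai, Friedberg and Kaplan.

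The purpose of this note is to prove Theorem~\ref{thm:main} without any of these inputs. Since $R_g$ provides a lower bound, only an upper bound is needed, and by hard Lefschetz only in two degrees. As $IH^j(\Sat)$ is pure of weight $j$, each stratum contributes only through the lowest weight part of its cohomology, with coefficients in the highest weight part of the cohomology of its link. In the relevant degrees these contributions add up to at most $\dim R_g^j$. No cone decomposition has to be examined, and the deepest stratum $\ab[0]$ never contributes. Like the original proof, ours leaves $IH^{10}(\Sat[4])$ undetermined; see Remark~\ref{rem:ten}.

Our main tools are the formalism of weights~\cite{Sa} and the general formula for direct images of local systems at the boundary (Theorem~\ref{thm:BW}). The other results we quote are classical and are stated where they are used. Several ideas are borrowed. The Jacobian divisor in $\ab[4]$ is already the key to~\cite{HT2}, which also contains more complete information on the groups in Section~\ref{sec:strata}. Presenting strata of $\calM_g$ as quotients of open subsets of linear systems is the method of Faber~\cite{Fa}, applied to pure cohomology in~\cite{CLP}. The singular locus of the universal theta divisor was studied by Mumford~\cite{Mu} and Debarre~\cite{De}. The stalks of the intersection complex of $\Sat$ were analyzed by means of weights and the boundary formula by Morel~\cite{Mo}.

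\section{Weights}\label{sec:weights}

All cohomology has rational coefficients. Let $S$ be a smooth variety or orbifold, and let $\LL$ be a polarizable variation of Hodge structure of weight $m$ on $S$. Then $H^p(S,\LL)$ has weights $\ge p+m$, and we call
$$
WH^p(S,\LL):=W_{p+m}H^p(S,\LL)
$$
its {\em pure part}. Pure parts satisfy the K\"unneth formula. We usually omit Tate twists, and state the weight when it matters.

\begin{lm}\label{lm:gysin}
Let $Z\subset S$ be closed and stratified by smooth strata $Z_a$ of codimension $c_a$ in $S$. Then $WH^p(S,\LL)\to WH^p(S\setminus Z,\LL)$ is surjective, and its kernel has a filtration whose graded pieces are quotients of the groups $WH^{p-2c_a}(Z_a,\LL)$.
\end{lm}
\begin{proof}
Removing one closed stratum at a time, we may assume that $Z$ is smooth of codimension $c$. In the Gysin sequence
$$
H^{p-2c}(Z,\LL)(-c)\to H^p(S,\LL)\to H^p(S\setminus Z,\LL)\to H^{p+1-2c}(Z,\LL)(-c)
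$$
the last term has weights $>p+m$. Now apply the exact functor $W_{p+m}$.
\end{proof}

The outer terms above are Borel-Moore homology groups. Hence a stratum may also be the image of a smooth orbifold under a finite bijective map, such as the Torelli map. The lemma applies to equivariant cohomology for a linear algebraic group $G$ as well, since $BG$ is approximated by smooth varieties. Recall that $H^*(BG)$ is pure.

We write $\VV_\lambda$ for the local system on $\ab$ given by the irreducible representation of $\Sp(2g)$ of highest weight $\lambda$. Its Tate twists have weights congruent to $|\lambda|$ modulo $2$, where $|\lambda|$ is the sum of the entries. Thus $\VV_1$ is the first cohomology of the universal family, and $\VV_1\otimes\VV_1=\QQ\oplus\VV_2\oplus\VV_{11}$ for $g\ge2$. We will use two classical vanishing results:
\begin{align}
WH^*(\ab[1],\VV_k)&=0\quad\text{for }0<k<10,\label{equ:ES}\\
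H^1(\ab[2],\VV_\lambda)&=0\quad\text{for all }\lambda.\label{equ:H1}
\end{align}
The first is the Eichler-Shimura isomorphism, as there are no elliptic cusp forms of weight less than $12$. For the second see~\cite{Ra} or~\cite[\S16]{BMS}.

\section{The set-up for $\Sat$}\label{sec:setup}

Fix $g$ and put $X=\Sat=\ab\sqcup\ab[g-1]\sqcup\dots\sqcup\ab[0]$ and $d=\dim X=g(g+1)/2$. Let $i_h:\ab[h]\to X$ be the inclusion, and let $c_h=d-h(h+1)/2$ be its codimension. We normalize the intersection complex $\IC$ of $X$ so that on $\ab$ it is $\QQ$ in degree $0$.

The strata are treated as orbifolds in the usual way. That is, we work equivariantly on a cover of level $n\ge3$ and take invariants under the deck group. An equivariant local system on the preimage of $\ab[h]$ defines a local system on $\ab[h]$: restrict it to one component, and take invariants under the kernel of the map from the stabilizer of that component to $\Sp(2h,\ZZ/n\ZZ)$. Taking invariants of a finite group is exact, so this commutes with the direct images and restrictions used below.

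\subsection*{The lower bound}
Let $\phi:\oab\to X$ be any stack smooth projective toroidal compactification. By definition $R_g\subseteq H^*(\oab)$ is the subring generated by the $\lambda_i$. By~\cite{vdG} the square-free monomials in $\lambda_1,\dots,\lambda_g$ form a basis of $R_g$, and $\lambda_g$ vanishes on $\ab$. By~\cite{GP} each $\lambda_i$ is the pullback of a class on $X$, with complex and therefore also with rational coefficients. For $\lambda_1$ we take the ample class on $X$.

By the decomposition theorem $\IC$ is a direct summand of $R\phi_*\QQ$. The map $\QQ\to R\phi_*\QQ$ factors through this summand, because $H^0(\oab)=IH^0(X)$. Thus the maps from $H^*(X)$ to $IH^*(X)$ and to $H^*(\oab)$ have the same kernel. This gives the inclusion
\begin{equation}\label{equ:taut}
R_g\subseteq\operatorname{im}\big(H^*(X)\to IH^*(X)\big).
\end{equation}

\begin{lm}\label{lm:lefschetz}
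If $IH^j(X)=R_g^j$ for some $j\le d$, then the same holds in the degrees $j-2k$ and $2d-j+2k$ for all $k\ge0$.
\end{lm}
\begin{proof}
By hard Lefschetz $\lambda_1^k:IH^{d-k}(X)\to IH^{d+k}(X)$ is bijective. It maps $R_g^{d-k}$ into $R_g^{d+k}$, which has the same dimension. So hard Lefschetz also holds for $N=IH^*(X)/R_g$. Hence $N^{i-2}$ injects into $N^{i}\cong N^{2d-i}$ for all $i\le d$.
\end{proof}

\subsection*{The upper bound}
For $h<g$ put $\calL^q_{h,g}:=\calH^q(i_h^*\IC)$. This vanishes for $q\ge c_h$, and for $q<c_h$ it is the local system formed by the $q$-th intersection cohomology of the links of $\ab[h]$ in $X$. Since $\IC$ is pure, $\calL^q_{h,g}$ is a variation of mixed Hodge structure with weights $\le q$. We denote its top weight quotient by
$$
\calP^q_{h,g}:=\operatorname{Gr}^W_q\calL^q_{h,g}.
$$
Verdier duality gives
\begin{equation}\label{equ:dual}
\calH^{2c_h-q}(i_h^!\IC)\cong(\calL^q_{h,g})^\vee(-c_h).
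\end{equation}

\begin{prop}\label{prop:bound}
The restriction map $IH^j(X)\to H^j(\ab)$ has image in $WH^j(\ab)$. Its kernel $K_g^j$ has a filtration whose graded pieces are subquotients of the groups
$$
WH^{j-2c_h+q}(\ab[h],\calP^q_{h,g}),\qquad h<g,\quad 0\le q<c_h,
$$
with one piece for each pair $(h,q)$.
\end{prop}
\begin{proof}
The group $IH^j(X)$ is pure of weight $j$, which gives the first claim. Filter $K_g^j$ by the classes supported on the closed subsets $\Sat[h]$. The graded pieces are subquotients of $H^j(\ab[h],i_h^!\IC)$, and this group is in turn filtered by subquotients of $H^{j-t}(\ab[h],\calH^t(i_h^!\IC))$. Write $t=2c_h-q$. By~\eqref{equ:dual} the coefficient system has weights $\ge t$, and its part of weight $t$ is a Tate twist of $\calP^q_{h,g}$. Only the pure cohomology of this part can contribute in weight $j$.
\end{proof}

\section{The pure cohomology of the strata}\label{sec:strata}

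We begin with curves. Let $\Hyp_g\subseteq\calM_g$ be the hyperelliptic locus, so that $\Hyp_2=\calM_2$.

\begin{lm}\label{lm:Mg}
For $2\le g\le4$ the group $WH^p(\calM_g)$ vanishes if $p$ is odd or $p>2g-4$. Moreover $\dim WH^2(\calM_3)\le1$.
\end{lm}
\begin{proof}
The locus $\Hyp_g$ is a finite quotient of $\calM_{0,2g+2}$, which is open in an affine space. So in Lemma~\ref{lm:gysin} it contributes only its fundamental class, of degree $2g-4$.

For $g=3,4$ the canonical embedding presents $\calM_g\setminus\Hyp_g$ as the quotient by $\operatorname{PGL}(g)$ of an open subset of a variety $Y$. For $g=3$ this is the $\PP^{14}$ of quartics. For $g=4$ it is the $\PP^{15}$-bundle of cubics modulo a quadric, over the $\PP^9$ of quadrics. The equivariant cohomology of $Y$ surjects onto $WH^*(\calM_g\setminus\Hyp_g)$. This ring is therefore generated by divisor classes and by the characteristic classes of $\PP(\EE)$. Now every divisor class on $\calM_g$ is a multiple of $\lambda_1$ by~\cite{AC}, and polynomials in the $\lambda_i$ of cohomological degree $>2g-4$ vanish on $\calM_g$ by~\cite{Lo}. Both claims follow.
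\end{proof}

Let $\calJ\subset\ab[4]$ be the closure of the locus of Jacobians.

\begin{prop}\label{prop:constant}
\begin{itemize}
\item[(1)] For $g=2,3$ the group $WH^p(\ab)$ has dimension at most $1$, and it vanishes for odd $p$.
\item[(2)] The kernel of $WH^p(\ab[4])\to H^p(\ab[4]\setminus\calJ)$ has dimension at most $1$ for $p=10$, and it vanishes for $p=11$.
\end{itemize}
\end{prop}
\begin{proof}
The points of $\ab[2]$, $\ab[3]$ and $\calJ$ are products of Jacobians. We stratify by the genera of the factors and apply Lemma~\ref{lm:gysin}. By Lemma~\ref{lm:Mg} the strata can contribute only in the following degrees:
$$
\begin{array}{c|c|c|c}
\text{in}&\text{stratum}&\text{codimension}&p\\\hline
\ab[2]&\calM_2&0&0\\
&\Sym^2\ab[1]&1&2\\\hline
\ab[3]&\calM_3&0&0,2\\
&\ab[1]\times\calM_2&2&4\\
&\Sym^3\ab[1]&3&6\\\hline
\ab[4]&\calM_4&1&2,4,6\\
&\ab[1]\times\calM_3&3&6,8\\
&\Sym^2\calM_2&4&8\\
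&\Sym^2\ab[1]\times\calM_2&5&10\\
&\Sym^4\ab[1]&6&12
\end{array}
$$
Each stratum other than $\calM_4$ contributes at most one dimension in each degree.
\end{proof}

We now turn to the local systems $\VV_2$ and $\VV_{11}$.

\begin{lm}\label{lm:curves}
If $S=\Hyp_g$ or $S=\calM_3\setminus\Hyp_3$, then $WH^*(S,\VV_2\oplus\VV_{11})=0$.
\end{lm}
\begin{proof}
The curves in question are the smooth complete curves of degree $e$ in the smooth locus $T$ of $\PP(1,1,m)$, where $(m,e)=(g+1,2g+2)$ and $(1,4)$ respectively. The surface $T$ is a line bundle over $\PP^1$ in the first case and $\PP^2$ in the second, so $H^*(T)$ is generated by $\eta=c_1(\calO(1))$. Let $U$ be the open set of forms $f$ of degree $e$ defining such curves, and let $\calC\to U$ be the universal curve. Put $\calC^2=\calC\times_U\calC$, and let $\Delta:\calC\to\calC^2$ be the diagonal.

Forms of degree $e$ separate the points of $T$. Hence $\calC$ is open in a vector bundle over $T$, and $\calC^2\setminus\Delta(\calC)$ is open in a vector bundle over an open subset of $T\times T$. By Lemma~\ref{lm:gysin}, $WH^*(\calC^2)$ is spanned by the classes $\eta_1^a\eta_2^b$ and $\Delta_*\eta^a$.

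These satisfy two relations. First, $\eta^2=0$ on $\calC$. This is clear for $m>1$. For quartics $df$ is a nowhere vanishing section of $\Omega^1_{\PP^2}(4)$ on $\calC$, and this bundle has $c_2=7\eta^2$. Second, the normal bundle of the curves in $T$ is $\calO(e)$, so by the excess intersection formula the diagonal class of $T\times T$ pulls back to $e\,\Delta_*\eta$. Thus $\Delta_*\eta$ is a polynomial in $\eta_1,\eta_2$. It follows that $WH^*(\calC^2)$ is spanned by the five classes
$$
1,\quad\eta_1,\quad\eta_2,\quad\Delta_*1,\quad\eta_1\eta_2.
$$

On the other hand, the Leray spectral sequence of the smooth projective map $\calC^2\to U$ degenerates. Its direct images in degrees $0$, $2$, $4$ are $\QQ$, $\QQ^3\oplus\VV_2\oplus\VV_{11}$ and $\QQ$. The constant summands already account for five independent pure classes, and so $WH^*(U,\VV_2\oplus\VV_{11})=0$.

Finally, up to a finite gerbe, $S$ is the quotient of $U$ by the connected group $G$ of graded automorphisms of the coordinate ring of $\PP(1,1,m)$. For $\LL=\VV_2\oplus\VV_{11}$ no term of the spectral sequence $H^p(BG)\otimes H^q(U,\LL)\Rightarrow H^{p+q}(S,\LL)$ has a part of weight $p+q+2$. This proves the lemma.
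\end{proof}

\begin{prop}\label{prop:twisted}
The groups $WH^*(\ab[2],\VV_2)$, $WH^*(\ab[2],\VV_{11})$ and $WH^*(\ab[3],\VV_{11})$ vanish.
\end{prop}
\begin{proof}
We use the strata listed above. By Lemma~\ref{lm:curves}, $\calM_2$ and $\calM_3$ contribute nothing. On the products $\ab[1]^g$ and $\ab[1]\times\calM_2$ the local systems split into exterior tensor products. By the K\"unneth formula, \eqref{equ:ES} and Lemma~\ref{lm:curves}, only the constant summands have pure cohomology, and only in degree $0$. The system $\VV_2$ has no constant summand. The constant part of $\VV_{11}$ is spanned by the polarization classes $\omega_i$ of the factors, modulo their sum $\omega$. On $\ab[1]^g$ this space has no invariants under the symmetric group. This settles genus $2$.

In genus $3$ it shows that we may replace $\ab[3]$ by $B=\ab[3]\setminus\Sym^3\ab[1]$, and that $WH^*(B,\VV_{11})$ is spanned by one class $\xi\in H^4(B,\VV_{11})$. This is the Gysin image of the constant section over $\ab[1]\times\calM_2$, which is unique up to a scalar. We have to show that $\xi=0$.

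Choose a level cover $B'\to B$ over which the universal family $\pi:\calX\to B'$ has a symmetric theta divisor $\Theta$. Recall that $H^n(\calX)=\bigoplus_qH^{n-q}(B',R^q\pi_*\QQ)$, where multiplication by $3$ acts on the $q$-th summand by $[3]^*=3^q$ and $[3]_*=3^{6-q}$. This splitting is compatible with cup products and with Gysin maps from subvarieties of the base. As $R^4\pi_*\QQ=\QQ\omega^2\oplus\VV_{11}$, it defines a projection
$$
\pr:H^8(\calX)\to H^4(B',\VV_{11}).
$$

The singular points of the fibers of $\Theta$ form the zero scheme $Z$ of the relative $1$-jet of the theta function. This jet is a section of a rank $4$ bundle $F$, an extension of $\calO(\Theta)$ by $\pi^*\EE(\Theta)$. By Riemann's singularity theorem, $Z$ is empty over non-hyperelliptic Jacobians. Over a hyperelliptic Jacobian it is one point, which is $2$-torsion by symmetry. Over $E\times\operatorname{Jac}(C)$ it is a curve $\{\mathrm{pt}\}\times C$. So $Z$ has dimension $5$ in the $9$-fold $\calX$, and therefore
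$$
c_4(F)=\sum m_a[Z_a]\qquad\text{with all }m_a>0,
$$
where the $Z_a$ are the components of $Z$.

We apply $\pr$ to this identity. Since $\Theta$ is symmetric, its class is the sum of $\omega$ and a class from $B'$. So $c_4(F)$ is a polynomial in $\omega$ over $H^*(B')$, and $\pr c_4(F)=0$. The components consisting of $2$-torsion points are fixed by $[3]_*$, so their classes lie in the summand $q=6$ and are killed by $\pr$. For each of the other components, $\pr[Z_a]$ is the Gysin image of the $\VV_{11}$-part of the fiber class $[\{\mathrm{pt}\}\times C]=\omega_1\omega_2$. This part is non-zero, because $\omega_1\omega_2$ is not proportional to $\omega^2=2\omega_1\omega_2+\omega_2^2$, and we use it to normalize $\xi$. Pushing forward from $B'$ to $B$, we find that a positive multiple of $\xi$ is zero.
\end{proof}

\section{The link bundles}\label{sec:links}

We first recall the boundary formula. Let $0\le h<k$, put $r=k-h$ and $\rho=(k,\dots,1)$, and let $\lambda$ be a highest weight of $\Sp(2k)$. A signed permutation $x=(x_1,\dots,x_r\,|\,x_{r+1},\dots,x_k)$ of $\lambda+\rho$ is called {\em admissible} if
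$$
x_1>\dots>x_r\qquad\text{and}\qquad x_{r+1}>\dots>x_k>0.
$$
Its length $\ell(x)$ is the number of negative numbers among the $x_a$ and the $x_a\pm x_b$ with $a<b$. We write $x-\rho=(\mu\,|\,\nu)$, and denote by $E_\mu$ the representation of $\GL(r)$ of highest weight $\mu$.

\begin{thm}[Burgos-Wildeshaus, Kostant]\label{thm:BW}
Let $\iota:\ab[k]\to\Sat[k]$ be the inclusion, and let $\VV_\lambda$ be twisted so as to have weight $m$. Then
$$
(R^q\iota_*\VV_\lambda)|_{\ab[h]}\cong\bigoplus_{x\ \mathrm{admissible}}H^{q-\ell(x)}(\GL(r,\ZZ),E_\mu)\otimes\VV_\nu,
$$
where the summand indexed by $x$ is a sum of copies of the Tate twist of $\VV_\nu$ of weight $m-|\mu|$.
\end{thm}

This is~\cite[Theorems 2.6 and 2.9]{BW}, the Hodge-theoretic version of a theorem of Pink~\cite{Pi}, after inserting Kostant's description~\cite{Ko} of the cohomology of the unipotent radical and taking invariants under the deck group. Note that for $q=0$ only $(\mu\,|\,\nu)=\lambda$ occurs. Note also that {\em summands with $|\mu|$ odd vanish}, because the central element $-1\in\GL(r,\ZZ)$ then acts by $-1$ on $E_\mu$. The only further fact we need about these groups concerns their top degree.

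\begin{lm}\label{lm:GL}
If $r\ge2$ and $0\le n<8$, then
$$
H^{r(r-1)/2}\big(\GL(r,\ZZ),(\Sym^n\QQ^r)^\vee\otimes{\det}^r\big)=0.
$$
\end{lm}
\begin{proof}
The group $\GL(r,\ZZ)$ is a rational duality group of dimension $r(r-1)/2$, with dualizing module the twisted Steinberg module $\St\otimes\det^{r-1}$, see~\cite{BS,PS}. So the dual of our group is the space of equivariant maps $\St\to\Sym^n\QQ^r\otimes\det$. By~\cite{AR}, $\St$ is spanned by symbols $[v_1,\dots,v_r]$ indexed by the bases of $\ZZ^r$. They are alternating, are unchanged under $v_a\mapsto-v_a$, and satisfy
$$
[v_1,v_2,\dots]=[v_1+v_2,v_2,\dots]+[v_1,v_1+v_2,\dots].
$$
An equivariant map is thus determined by the image $f$ of the standard symbol. This is a symmetric form of degree $n$, odd in each variable, such that
$$
f(y,z,\dots)=f(y+z,z,\dots)+f(y,y+z,\dots).
$$
Setting $z=0$ gives $f(y,y,\dots)=0$. Setting $z=y$ then gives $f(2y,y,\dots)=0$. Hence $f$ is divisible by $yz(y^2-z^2)(y^2-4z^2)(4y^2-z^2)$, which has degree $8$. So $f=0$.
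\end{proof}

\begin{prop}\label{prop:links}
\begin{itemize}
\item[(1)] $\calP^q_{h,g}$ vanishes for odd $q$. For even $q$ it is a sum of local systems $\VV_\nu$ with $\nu_1\le g-h$.
\item[(2)] For $q<g$, the system $\calL^q_{g-1,g}$ vanishes if $q$ is odd, and equals $\VV_{1^q}$, of weight $q$, if $q$ is even.
\item[(3)] $\calL^6_{2,4}$ is a (possibly empty) sum of copies of $\VV_2$ of weight $6$.
\item[(4)] $\calP^4_{2,4}$, $\calP^4_{1,3}$ and $\calP^8_{1,4}$ have no constant summand.
\end{itemize}
\end{prop}
\begin{proof}
Fix $h<g$ and $q<c_h$. Let $u_k$ be the inclusion of $X\setminus\Sat[k]$ in $X$, and let $F_k$ be the kernel of $\calL^q_{h,g}\to i_h^*R^qu_{k*}u_k^*\IC$. Then $F_g=\calL^q_{h,g}$, and $F_h=0$ by Deligne's construction of $\IC$. The triangle
$$
Ri_{k*}i_k^!\IC\to Ru_{k-1*}u_{k-1}^*\IC\to Ru_{k*}u_k^*\IC
$$
shows that $F_k/F_{k-1}$ embeds in the image of
$$
\gamma_k:\calG_k:=i_h^*R^qi_{k*}i_k^!\IC\longrightarrow i_h^*R^qu_{k-1*}u_{k-1}^*\IC .
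$$
In turn $\calG_k$, for $h<k\le g$, is filtered by subquotients of the terms
\begin{equation}\label{equ:terms}
i_h^*R^{q-t}i_{k*}\calH^t(i_k^!\IC).
\end{equation}
For $k=g$ the only term is $i_h^*R^qi_{g*}\QQ$. For $k<g$ we must have $c_k<t\le q$, and the coefficients are given by~\eqref{equ:dual}. We evaluate these terms with Theorem~\ref{thm:BW}.

\smallskip
(1) In that theorem $|\mu|+|\nu|\equiv|\lambda|\pmod 2$ and $\nu_1+h\le\lambda_1+k$, and only even $|\mu|$ occur. By descending induction on $h$, every composition factor of $\calL^q_{h,g}$ is therefore a Tate twist of some $\VV_\nu$ with $|\nu|$ even and $\nu_1+h\le g$. In particular all weights are even.

\smallskip
(2) Here $\calL^q_{g-1,g}=i_{g-1}^*R^qi_{g*}\QQ$, and $\GL(1,\ZZ)$ is finite. The only admissible $x$ of length $q$ has $x_1=g-q$, so that $\mu=(-q)$ and $\nu=1^q$.

For $g=3,4$ it follows that the cohomology sheaves of $i_{g-1}^!\IC$ are $\VV_{11}$ in degree and weight $2g-2$, and $\QQ$ in degree and weight $2g$. For $h=g-2$ and $q\le2g-2$, the only possible term with $k=g-1$ is thus the zeroth direct image of $\VV_{11}$. It has $\mu=(1)$ and so vanishes. Hence only $k=g$ contributes to $\calL^6_{2,4}$, $\calL^4_{2,4}$ and $\calL^4_{1,3}$.

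\smallskip
(3) Since $\GL(2,\ZZ)$ has no rational cohomology above degree $1$, we need $\ell(x)=5$ or $6$. The admissible vectors of length $5$ are
$$
(4,-3\,|\,2,1),\qquad(3,-2\,|\,4,1),\qquad(2,-1\,|\,4,3),
$$
with $\mu=(0,-6)$, $(-1,-5)$ and $(-2,-4)$. Those of length $6$ arise from these by replacing $(x_1,x_2)$ with $(-x_2,-x_1)$. They have $\dim E_\mu>1$, so $H^0(\GL(2,\ZZ),E_\mu)=0$. The first and third vectors of length $5$ contribute nothing, by Lemma~\ref{lm:GL} with $n=6$ and $n=2$. The second has $\nu=(2,0)$ and weight $6$.

\smallskip
(4) Consider first the terms with $k=g$. A constant summand has $\nu=0$, so that $x_1,\dots,x_r$ are, up to sign and order, the numbers $h+1,\dots,g$. Its weight $-|\mu|$ is twice the sum of those numbers that carry a minus sign, and we require this to equal $q$. For $\calP^4_{2,4}$ this is impossible. In each of the other two cases there is one solution:
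$$
\begin{array}{c|c|c|c|c}
&x&\ell(x)&\mu&\text{multiplicity space}\\\hline
\rule{0pt}{4.5mm}\calP^4_{1,3}&(3,-2\,|\,1)&3&(0,-4)&H^1(\GL(2,\ZZ),E_\mu)\\
\rule{0pt}{4.5mm}\calP^8_{1,4}&(3,2,-4\,|\,1)&5&(-1,-1,-6)&H^3(\GL(3,\ZZ),E_\mu)
\end{array}
$$
Both spaces vanish by Lemma~\ref{lm:GL}, with $n=4$ and $n=5$.

It remains to show that $k=2,3$ contribute no composition factor $\QQ(-4)$ to $\calL^8_{1,4}$. There are three terms~\eqref{equ:terms}.
\begin{itemize}
\item $k=2$, $t=8$. By (3) the coefficients are copies of $\VV_2$ of weight $8$. Their zeroth direct image has $\mu=(2)$, hence weight $6$.
\item $k=3$, $t=6$. The coefficients are $\VV_{11}$ of weight $6$, and $\lambda+\rho=(4,3,1)$. A constant summand has $x_3=1$, so its weight is $6-|\mu|=11\pm4\pm3\ne8$.
\item $k=3$, $t=8$. This term is $\QQ(-4)$.
\end{itemize}
So the only candidate comes from the edge map $\epsilon:\calG_3\to\QQ(-4)$, whose kernel has no factor $\QQ(-4)$. If we find a section of $\ker\gamma_3$ on which $\epsilon$ is non-zero, then the image of $\gamma_3$ is a quotient of $\ker\epsilon$, and we are done.

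Such a section is provided by $\lambda_4$, which is a non-zero element of $K_4^8$. For $j=8$ the groups in Proposition~\ref{prop:bound} are
$$
H^0(\ab[3]),\qquad WH^2(\ab[3],\VV_{11}),\qquad H^0(\ab[2],\calP^6_{2,4}).
$$
The last two vanish, by Proposition~\ref{prop:twisted} and by (3). Hence the restriction of $\lambda_4$ to $\ab[4]\sqcup\ab[3]$ is the image of a class $b\in H^8(\ab[3],i_3^!\IC)$ which induces a non-zero section of $\calH^8(i_3^!\IC)=\QQ(-4)$. The germ of $b$ along $\ab[1]$ is a section of $\calG_3$ with $\epsilon(b)\ne0$, and $\gamma_3(b)$ is the germ of $\lambda_4$. The latter is zero, since $\lambda_4$ comes from $H^8(X)$ by~\eqref{equ:taut}, and $X$ is locally contractible.
\end{proof}

\section{Computation of $IH^*(\Sat)$ for $g\le3$}

We can now prove Theorem~\ref{thm:main}. By Proposition~\ref{prop:links}(1), only even $q$ have to be considered in Proposition~\ref{prop:bound}. For $g=1$ there is nothing to do, as $\Sat[1]=\PP^1$. For $g=2,3$ it suffices by Lemma~\ref{lm:lefschetz} to treat the degrees $d-1$ and $d$.

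For $g=2$ we have $d=3$ and $(c_1,c_0)=(2,3)$. For $j\le3$ all groups in Proposition~\ref{prop:bound} have negative degree, so $K_2^j=0$. Proposition~\ref{prop:constant}(1) now gives $\dim IH^2(\Sat[2])\le1=\dim R_2^2$ and $IH^3(\Sat[2])=0$.

For $g=3$ we have $d=6$ and $(c_2,c_1,c_0)=(3,5,6)$. For $j=5,6$ the groups bounding $K_3^j$ are
$$
WH^{j-6}(\ab[2]),\qquad WH^{j-4}(\ab[2],\VV_{11}),\qquad WH^{j-6}(\ab[1],\calP^4_{1,3}).
$$
The last two vanish by Propositions~\ref{prop:twisted} and~\ref{prop:links}(4). So $K_3^5=0$ and $\dim K_3^6\le1$. Adding the bound of Proposition~\ref{prop:constant}(1), we obtain $IH^5(\Sat[3])=0$ and $\dim IH^6(\Sat[3])\le2$. As $R_3^6$ has the basis $\lambda_1\lambda_2,\lambda_3$, the theorem follows for $g\le3$.

\section{Computation of the intersection cohomology in genus $4$}

Here $d=10$ and $(c_3,c_2,c_1,c_0)=(4,7,9,10)$. The following table lists all groups bounding $K_4^j$ for $j=10,11$, with their dimensions.
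$$
\begin{array}{l|c|c|l}
&j=10&j=11&\text{by}\\\hline
\rule{0pt}{4.5mm}WH^{j-8}(\ab[3])&\le1&0&\text{Proposition~\ref{prop:constant}(1)}\\
WH^{j-6}(\ab[3],\VV_{11})&0&0&\text{Proposition~\ref{prop:twisted}}\\
WH^{j-10}(\ab[2],\calP^4_{2,4})&0&0&\text{Proposition~\ref{prop:links}(4) and \eqref{equ:H1}}\\
WH^{j-8}(\ab[2],\calP^6_{2,4})&0&0&\text{Propositions~\ref{prop:links}(3) and~\ref{prop:twisted}}\\
WH^{j-10}(\ab[1],\calP^8_{1,4})&0&0&\text{Proposition~\ref{prop:links}(4),(1) and \eqref{equ:ES}}
\end{array}
$$
Thus $\dim K_4^{10}\le1$ and $K_4^{11}=0$. Let $I^j$ be the kernel of the restriction $IH^j(\Sat[4])\to H^j(\ab[4]\setminus\calJ)$. Adding the bound of Proposition~\ref{prop:constant}(2), we get
\begin{equation}\label{equ:I}
\dim I^{10}\le2,\qquad I^{11}=0.
\end{equation}

By~\cite{Ig}, $\calJ$ is the zero locus of the Schottky form, which is a section of $(\det\EE)^{\otimes8}$. Hence $\lambda_1$ vanishes on $\ab[4]\setminus\calJ$, and multiplication by $\lambda_1$ maps $IH^{j-2}(\Sat[4])$ into $I^j$. For $j=10,11$ this map is injective by hard Lefschetz. Therefore
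$$
\dim IH^8(\Sat[4])\le2,\qquad IH^9(\Sat[4])=0.
$$
Since $R_4^8$ has the basis $\lambda_1\lambda_3,\lambda_4$, we conclude that $IH^j(\Sat[4])=R_4^j$ for $j=8,9$. By Lemma~\ref{lm:lefschetz} the same holds for all $j\ne10$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{rem}\label{rem:ten}
The argument also locates the possible exception. The two-dimensional space $R_4^{10}=\lambda_1R_4^8$ lies in $I^{10}$, so the two are equal by~\eqref{equ:I}. The intersection cohomology of a projective variety surjects onto the pure cohomology of any smooth open subset, and hence
$$
IH^{10}(\Sat[4])/R_4^{10}\cong WH^{10}(\ab[4]\setminus\calJ).
$$
This group vanishes by~\cite[Theorem 17]{HT3}, but our method does not show this.
\end{rem}

\begin{thebibliography}{BMS}

\bibitem[AC]{AC} E.~Arbarello, M.~Cornalba, {\em The Picard groups of the moduli spaces of curves}, Topology 26 (1987).

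\bibitem[AR]{AR} A.~Ash, L.~Rudolph, {\em The modular symbol and continued fractions in higher dimensions}, Invent. Math. 55 (1979).

\bibitem[BMS]{BMS} H.~Bass, J.~Milnor, J.-P.~Serre, {\em Solution of the congruence subgroup problem for $\mathrm{SL}_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES 33 (1967).

\bibitem[BS]{BS} A.~Borel, J.-P.~Serre, {\em Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).

\bibitem[BW]{BW} J.~I.~Burgos, J.~Wildeshaus, {\em Hodge modules on Shimura varieties and their higher direct images in the Baily-Borel compactification}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004); arXiv:math/0209370.

\bibitem[CLP]{CLP} S.~Canning, H.~Larson, S.~Payne, {\em Extensions of tautological rings and motivic structures in the cohomology of $\overline{\mathcal M}_{g,n}$}, Forum Math. Pi 12 (2024).

\bibitem[CPT]{CPT} S.~Canning, D.~Petersen, O.~Ta\"ibi, {\em The low degree cohomology of compactifications of $A_g$}, arXiv:2601.05888.

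\bibitem[De]{De} O.~Debarre, {\em Le lieu des vari\'et\'es ab\'eliennes dont le diviseur th\^eta est singulier a deux composantes}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem[Fa]{Fa} C.~Faber, {\em Chow rings of moduli spaces of curves I, II}, Ann. of Math. 132 (1990).

\bibitem[vdG]{vdG} G.~van der Geer, {\em Cycles on the moduli space of abelian varieties}, in: Moduli of curves and abelian varieties, Vieweg, 1999.

\bibitem[GP]{GP} M.~Goresky, W.~Pardon, {\em Chern classes of automorphic vector bundles}, Invent. Math. 147 (2002).

\bibitem[GH]{GH} S.~Grushevsky, K.~Hulek, {\em The intersection cohomology of the Satake compactification of ${\mathcal A}_g$ for $g\le4$}, arXiv:1603.02343.

\bibitem[HT1]{HT1} K.~Hulek, O.~Tommasi, {\em Cohomology of the toroidal compactification of ${\mathcal A}_3$}, Contemp. Math. 522 (2010).

\bibitem[HT2]{HT2} K.~Hulek, O.~Tommasi, {\em Cohomology of the second Voronoi compactification of ${\mathcal A}_4$}, Doc. Math. 17 (2012).

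\bibitem[HT3]{HT3} K.~Hulek, O.~Tommasi, {\em The topology of ${\mathcal A}_g$ and its compactifications}, with an appendix by O.~Ta\"ibi, arXiv:1712.03771.

\bibitem[Ig]{Ig} J.-I.~Igusa, {\em On the irreducibility of Schottky's divisor}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981).

\bibitem[JP]{JP} C.~Ji, S.~Payne, {\em The rational cohomology of ${\mathcal A}_4$ and ${\mathcal A}_5$}, arXiv:2612.28902.

\bibitem[Ko]{Ko} B.~Kostant, {\em Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. 74 (1961).

\bibitem[Lo]{Lo} E.~Looijenga, {\em On the tautological ring of ${\mathcal M}_g$}, Invent. Math. 121 (1995).

\bibitem[Mo]{Mo} S.~Morel, {\em Complexes d'intersection des compactifications de Baily-Borel: le cas des vari\'et\'es de Siegel}, arXiv:1806.09909.

\bibitem[Mu]{Mu} D.~Mumford, {\em On the Kodaira dimension of the Siegel modular variety}, in: Lecture Notes in Math. 997, Springer, 1983.

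\bibitem[Pi]{Pi} R.~Pink, {\em On $\ell$-adic sheaves on Shimura varieties and their higher direct images in the Baily-Borel compactification}, Math. Ann. 292 (1992).

\bibitem[PS]{PS} A.~Putman, D.~Studenmund, {\em The dualizing module and top-dimensional cohomology group of $\mathrm{GL}_n(\mathcal O)$}, Math. Z. 300 (2022); arXiv:1909.01217.

\bibitem[Ra]{Ra} M.~S.~Raghunathan, {\em Cohomology of arithmetic subgroups of algebraic groups I}, Ann. of Math. 86 (1967).

\bibitem[Sa]{Sa} M.~Saito, {\em Mixed Hodge modules}, Publ. RIMS 26 (1990).

\end{thebibliography}
\end{document}
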